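\documentclass[]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\IM}{\textup{\textsc{Induced Minor}}}

\title{Detecting Induced Minors:\\ Tractable Patterns Are Path-Like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{induced minor} of a graph $G$ is a graph that arises from $G$ by deleting vertices and contracting edges.
For a fixed pattern $H$, the problem $H$-\IM{} asks whether $H$ is an induced minor of the input graph.
It is polynomial for every pattern on at most five vertices, while the published \NP-complete patterns are large graphs designed for the purpose.

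We prove that small and natural configurations force hardness in every pattern that contains one of them as an induced minor.
Among them are the Petersen graph, a subcubic outerplanar graph on $12$ vertices, the $4\times4$ grid, a tree on $19$ vertices, and a subcubic tree on $22$ vertices.
The hard tree known before has more than $2^{300}$ vertices.
We also obtain a structural restriction on all tractable patterns: unless $\textsf{P}=\NP$, such a pattern has a path decomposition in which every bag consists of at most two bicliques and three further vertices.
For subcubic patterns, the results extend to induced subdivisions.
The same construction shows that detecting a hole of length divisible by $k$ is \NP-complete for every $k\ge5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For every fixed graph $H$, one can test in polynomial time whether a graph contains $H$ as a minor~\cite{RS}, and also whether it contains $H$ as an induced subgraph.
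Induced minors lie between these two relations, but they do not share this property.
Let $H$-\IM{} be the problem of deciding whether the fixed \emph{pattern} $H$ is an induced minor of a given \emph{host} graph.
Fellows, Kratochv\'{\i}l, Middendorf, and Pfeiffer~\cite{FKMP} found a pattern on $68$ vertices for which the problem is \NP-complete.
Korhonen and Lokshtanov~\cite{KL} found a hard pattern that is a tree, on more than $2^{300}$ vertices.
Aboulker, Bonnet, Picavet, and Trotignon~\cite{ABPT} found a hard subcubic pattern, and also a subcubic graph whose induced subdivisions are hard to detect.
In each of these results the pattern is built to fit the reduction.

Which patterns are tractable?
This question is the starting point of Bousquet, Dallard, Dumas, Hilaire, Milani\v{c}, Perez, and Trotignon~\cite{BDD}, who gave polynomial-time algorithms for the $4$-wheel, for $K_5$ minus an edge, and for all the graphs $K_{2,q}$.
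Subdivided stars and some double stars were treated by Fiala, Kami\'nski, and Paulusma~\cite{FKP}, and further infinite families, which include paths and cycles, by Dallard, Dumas, Hilaire, and Perez~\cite{DDHP}.
Eagling-Vose, Martin, Paulusma, and Trotignon~\cite{EMPT} recently settled the last open cases among graphs on five vertices and among forests on seven vertices.
All of these patterns are tractable.

These results leave open most of the patterns that occur in structural questions, such as grids, walls, binary trees, and subdivided cliques.
To our knowledge, no planar subcubic pattern was known to be hard.
A further difficulty is that there is no evident way to transfer hardness from a pattern to a larger one, since a new pattern may have new, unintended models in the host.

\subsubsection*{Results and organization of the paper}

In Section~\ref{sec:prelim} we define four kinds of graphs, which we call \emph{obstructions}.
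Our main result, Theorem~\ref{thm:main}, is that $H$-\IM{} is \NP-complete for \emph{every} graph $H$ that has an obstruction as an induced minor.
Examples of obstructions are:
\begin{itemize}
\item a tree on $19$ vertices, a subcubic tree on $22$ vertices, and every forest of pathwidth at least $5$;
\item a subcubic outerplanar graph on $12$ vertices, the $4\times4$ grid, and the graph obtained from $K_4$ by subdividing each edge twice;
\item every graph of minimum degree at least $3$ and girth at least $5$, such as the Petersen graph;
\item every graph of maximum degree $\Delta$ and pathwidth at least $4\Delta+3$.
\end{itemize}
It follows that, unless $\textsf{P}=\NP$, every tractable pattern has a path decomposition whose bags each consist of at most two bicliques, not necessarily induced, and three further vertices.
This condition is necessary but not sufficient, and we do not obtain a classification of all patterns.

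The proof uses one reduction for all patterns.
From a formula we build, in Section~\ref{sec:construction}, a host graph that contains $H$ if the formula is satisfiable.
In Section~\ref{sec:models} we show that, if the formula is unsatisfiable, then every induced minor of the host is path-like.
This conclusion does not depend on $H$, so we never have to control the models of $H$ itself.
Section~\ref{sec:consequences} derives the main theorem, its consequences, and a result on holes of length divisible by $k$.

Our hosts are arranged in columns that induce bicliques and separate the graph.
This idea is due to Bonnet and Chang~\cite{BC}, who used it to prove that \textsc{Max Independent Set} is \NP-hard in graphs with no $5\times5$ grid as an induced minor.
The proof of Lemma~\ref{lem:AT} is their argument, in the form given by Czy\.zewska, Masa\v{r}\'{\i}k, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPR}.
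The graphs in those two papers always exclude a fixed induced minor.
The new ingredient here is the wiring between the columns, which makes this property depend on the formula.
Under any truth assignment each wire falls apart into paths, and it joins its two ends only if the assignment is satisfying.
To achieve this we evaluate each clause and then undo the evaluation, as in Bennett's reversible computation~\cite{Bennett}.
The use of edges between contradictory literals to constrain induced paths goes back to Bienstock~\cite{Bienstock}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

Graphs are finite and simple.
Multigraphs may have parallel edges but no loops.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
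We write $N[A]$ for the closed neighborhood of a set $A$.
A \emph{hole} is an induced cycle of length at least $4$.

A \emph{model} of $H$ in $G$ is a family $\{X_v\colon v\in V(H)\}$ of disjoint connected subsets of $V(G)$, called \emph{branch sets}, such that for distinct $u,v$ some edge joins $X_u$ to $X_v$ exactly when $uv\in E(H)$.
A model exists if and only if $H$ is an induced minor of $G$.
We say that $H$ is an \emph{induced topological minor} of $G$ if $G$ has an induced subgraph that is a subdivision of $H$.
The \emph{$\ell$-subdivision} of a graph is obtained by subdividing every edge exactly $\ell$ times.

A \emph{path decomposition} is a sequence of vertex sets, called \emph{bags}, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval.
The \emph{pathwidth} is the minimum, over path decompositions, of the largest bag size minus one.

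A vertex is \emph{major} if its degree is at least $3$.
A \emph{tripod} is a tree with at most three leaves, that is, a path or a subdivision of $K_{1,3}$.
Tripods have pathwidth at most $2$, and every connected induced minor of a tripod is a tripod.

A \emph{join} is a vertex set that either is a single vertex or splits into two nonempty sets that are complete to each other.
In a triangle-free graph, a join with at least two vertices induces a complete bipartite graph.
In a graph of girth at least $5$, every join induces a star, where a single vertex counts as a star.

\subsection{Obstructions}

An \emph{asteroidal triple} in a graph $F$ consists of three pairwise anticomplete connected sets $A_1,A_2,A_3$ such that, for each $i$, the two sets other than $A_i$ lie in the same component of $F\setminus N[A_i]$.

A nonempty graph $F$ is an \emph{obstruction} if it satisfies at least one of the following conditions.
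\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $F$ has an asteroidal triple none of whose three sets induces a tripod.
\item\label{O2} $F$ has minimum degree at least $3$ and girth at least $5$.
\item\label{O3} $F$ is connected and triangle-free; for every join $S$, the major vertices of $F$ outside $S$ lie in one component of $F\setminus S$; and outside the union of any two joins there are two major vertices or a vertex of degree at least $4$.
\item\label{O4} $F$ has no path decomposition in which every bag is the union of at most two joins and at most three further vertices.
\end{enumerate}
Examples are given in Section~\ref{sec:hard}.

\section{From formulas to host graphs}\label{sec:construction}

Throughout, $\varphi$ is a formula in conjunctive normal form with variables $x_1,\dots,x_n$ and with $m\ge1$ nonempty clauses, each on at most three variables.

\subsection{A network for the formula}

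A \emph{network} is a multigraph with the following additional structure.
Its vertices are called \emph{nodes} and its edges \emph{switches}.
\begin{itemize}
\item Every node has a \emph{position} in $\{0,\dots,n\}$.
\item Every switch joins a node in some position $j-1$ to a node in position $j$, and is labeled either $x_j=0$ or $x_j=1$.
\item The switches at each node are partitioned into \emph{ports}.
A port consists of one switch, or of two switches labeled $x_j=0$ and $x_j=1$ for the same $j$.
\end{itemize}
A switch is \emph{active} under a truth assignment $\alpha$ if its label holds in $\alpha$.
Thus every port has at most one active switch.
For a network $\Gamma$, let $\Gamma_\alpha$ be the spanning subgraph formed by the active switches.
Whenever we identify nodes, the resulting node keeps all their ports.

\begin{lemma}\label{lem:network}
One can construct in polynomial time a network $\Gamma$ of size $O(nm)$, with a \emph{source} $s$ in position $0$ and a \emph{sink} $t$ in position $n$, such that:
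\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{N1} $s$ and $t$ have one port each, and every other node has at most two ports;
\item\label{N2} $\Gamma_\alpha$ is a forest for every assignment $\alpha$;
\item\label{N3} $\Gamma_\alpha$ has a path from $s$ to $t$ if and only if $\alpha$ satisfies $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $Y$ of at most three variables, we first define a network $D(Y)$ that records the values of the variables in $Y$.
Its nodes in position $j$ are the pairs $(j,\tau)$, where $\tau$ is an assignment of $Y\cap\{x_1,\dots,x_j\}$.
The unique node in position $0$ is the \emph{root}.
For every $j\in\{1,\dots,n\}$, node $(j-1,\tau)$, and value $b\in\{0,1\}$, we add a switch labeled $x_j=b$ between $(j-1,\tau)$ and $(j,\tau')$.
Here $\tau'$ extends $\tau$ by $x_j=b$ if $x_j\in Y$, and $\tau'=\tau$ otherwise.

At a node in position $j<n$, the two switches going to position $j+1$ form a port.
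At a node in position $j>0$, the switches going to position $j-1$ form a port as well: there is one such switch if $x_j\in Y$, and there are two, with opposite labels, if $x_j\notin Y$.
Consequently, $D(Y)_\alpha$ is a disjoint union of paths along which positions increase.
The path that starts at the root ends at $(n,\alpha|_Y)$.

Now let $K$ be a clause with variable set $Y$.
Take two copies of $D(Y)$ and, for every assignment $\tau$ of $Y$ that satisfies $K$, identify the two copies of $(n,\tau)$.
Call the result $M(K)$.
Its two roots have one port each, and its other nodes have at most two.
Every component of $M(K)_\alpha$ is either a path of one copy, or the union of such a path and its twin in the other copy, sharing only their node in position $n$.
Hence $M(K)_\alpha$ is a forest, and its two roots lie in the same component if and only if $\alpha$ satisfies $K$.

Finally, let $K_1,\dots,K_m$ be the clauses of $\varphi$.
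For $i<m$, identify the second root of $M(K_i)$ with the first root of $M(K_{i+1})$.
Identify the second root of $M(K_m)$ with the root of a copy of $D(\emptyset)$.
Let $s$ be the first root of $M(K_1)$, and let $t$ be the node of $D(\emptyset)$ in position $n$.
The pieces are joined in series at nodes that have one port in each piece, and $D(\emptyset)_\alpha$ is always a path from its root to $t$.
The three properties follow.
\end{proof}

\subsection{The host graph}

Let $J$ be a multigraph of maximum degree at most $3$, with vertices $u_1,\dots,u_h$, which we call \emph{terminals}.
We define a graph $G=G(J,\varphi)$ in two steps.

First, replace every edge $u_au_b$ of $J$, where $a<b$, by $b-a$ copies of $\Gamma$ in series.
The source of the first copy is $u_a$, the sink of each copy is the source of the next, and the sink of the last copy is $u_b$.
We say that these copies belong to the \emph{blocks} $a,a+1,\dots,b-1$, in this order.
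Positions in block $i$ are increased by $(i-1)n$, and the terminal $u_a$ gets position $(a-1)n$.
Every terminal has at most three ports, and every other node has at most two.

Second, let the vertices of $G$ be all the nodes and all the switches, and make every switch adjacent to its two ends.
The position of a switch is the average of the positions of its ends.
A \emph{column} is the set of all switches in one position, that is, the switches of one block whose labels concern one variable $x_j$.
Its two \emph{sides} consist of the switches labeled $x_j=0$ and of those labeled $x_j=1$.
In every column, make the two sides complete to each other.
We call these edges \emph{column edges}.
Note that they also join switches from different copies of $\Gamma$.

For fixed $J$, the graph $G$ has $O(nm)$ vertices and can be built in polynomial time.
Positions are multiples of $1/2$ and differ by at most $1/2$ along every edge.
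This gives the second part of the following observation; the first part is immediate.

\begin{observation}\label{obs:columns}
Every port is a clique of $G$.
A connected set that avoids a column lies entirely to its left or entirely to its right.
\end{observation}

A set $W\subseteq V(G)$ is \emph{mixed} in a column if it meets both sides of the column.
It is \emph{consistent} if it is mixed in no column.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then some consistent set induces a subdivision of $J$ in $G$.
\end{lemma}

\begin{proof}
Let $\alpha$ satisfy $\varphi$.
Take the terminals and, in every copy of $\Gamma$, the nodes and switches of the path from $s$ to $t$ in $\Gamma_\alpha$.
This set is consistent, so it spans no column edge.
Every other edge of $G$ joins a switch to one of its ends.
Hence the set induces exactly the union of the chosen paths and the terminals, which is a subdivision of $J$.
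\end{proof}

\begin{lemma}\label{lem:no}
Suppose that $\varphi$ is unsatisfiable, and let $W\subseteq V(G)$ be connected.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{no:a} If $W$ contains two terminals, then $W$ is mixed in some column between them.
\item\label{no:b} If $W$ is consistent, then $G[W]$ is a tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{no:a}, let $u_a,u_b\in W$ with $a<b$, and suppose that $W$ is mixed in no column of block $a$.
Then some assignment $\alpha$ makes all switches of $W$ in this block active.
Call a vertex \emph{inner} if it lies in a copy of $\Gamma$ in block $a$ and is neither the source nor the sink of that copy.
Every other vertex has position at most $(a-1)n$, as $u_a$ does, or at least $an$, as $u_b$ does.
No edge joins vertices of these two kinds.
So a path from $u_a$ to $u_b$ in $G[W]$ has a subpath $P$ that goes from the first kind to the second and whose interior is a nonempty set of inner vertices.

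The path $P$ uses no column edge.
Therefore its interior lies in a single copy of $\Gamma$, and its ends are the source and the sink of this copy.
By Lemma~\ref{lem:network}\ref{N3}, $\alpha$ satisfies $\varphi$, a contradiction.

For~\ref{no:b}, choose for each block an assignment that makes the switches of $W$ in that block active.
As $G[W]$ has no column edge, a cycle of $G[W]$ would be a cycle of active switches.
By Lemma~\ref{lem:network}\ref{N2}, it could not lie in one copy of $\Gamma$.
Copies meet only in sources and sinks, so it would cross some copy from source to sink, contrary to Lemma~\ref{lem:network}\ref{N3}.
Thus $G[W]$ is a tree.
Every port contains at most one vertex of $W$, so terminals have degree at most $3$ in this tree and all other vertices have degree at most $2$.
By~\ref{no:a}, $W$ contains at most one terminal.
\end{proof}

\section{Induced minor models in unsatisfiable instances}\label{sec:models}

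In this section $\varphi$ is unsatisfiable and $G=G(J,\varphi)$, where $J$ is any multigraph of maximum degree at most $3$.
We show that no induced minor of $G$ is an obstruction.

\subsection{Asteroidal triples contain a tripod}

\begin{lemma}\label{lem:AT}
No induced minor of $G$ satisfies~\ref{O1}.
\end{lemma}

\begin{proof}
Suppose that $F$ has a model in $G$ and that $A_1,A_2,A_3$ are as in~\ref{O1}.
Let $U_i$ be the union of the branch sets of the vertices in $A_i$.
The sets $U_1,U_2,U_3$ are connected and pairwise anticomplete.
Since $F[A_i]$ is an induced minor of $G[U_i]$, the latter is not a tripod.
By Lemma~\ref{lem:no}\ref{no:b}, $U_i$ is mixed in some column $C_i$, and so $C_i\subseteq N[U_i]$.
In particular the three columns are distinct, and we may assume that $C_2$ lies between $C_1$ and $C_3$.

Let $U$ be the union of the branch sets of the component of $F\setminus N[A_2]$ that contains $A_1$ and $A_3$.
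Then $U$ is connected and meets $C_1$ and $C_3$.
It is disjoint from $N[U_2]$, and hence from $C_2$.
This contradicts Observation~\ref{obs:columns}.
\end{proof}

\subsection{Models are chains of joins}

Let $F$ be a connected graph with a model $\{X_v\colon v\in V(F)\}$ in $G$.
Let $W$ be the union of the branch sets, which is connected.
Let $C_1,\dots,C_r$ be the columns in which $W$ is mixed, and let $p_1<\dots<p_r$ be their positions; possibly $r=0$.
Put $p_0=-\infty$ and $p_{r+1}=+\infty$, and define
\begin{align*}
S_i&=\{v\in V(F)\colon X_v\cap C_i\neq\emptyset\} &&\text{for }1\le i\le r,\\
R_i&=\{v\in V(F)\colon X_v\text{ lies strictly between positions }p_i\text{ and }p_{i+1}\} &&\text{for }0\le i\le r.
\end{align*}
We also put $S_0=S_{r+1}=\emptyset$.

\begin{lemma}\label{lem:chain}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:join} Each of $S_1,\dots,S_r$ is a join of $F$.
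\item\label{c:interval} Every vertex of $F$ either lies in exactly one set $R_i$ and in no set $S_j$, or lies in no set $R_i$ and in the sets $S_j$ for a nonempty interval of indices $j$.
\item\label{c:edge} Every edge of $F$ has both ends in $S_i\cup R_i\cup S_{i+1}$ for some $i\in\{0,\dots,r\}$.
\item\label{c:tripod} Every component of $F[R_i]$ is a tripod.
\item\label{c:degree} If $F$ is triangle-free, then every vertex of $R_i$ has degree at most $3$ in $F$, and at most one vertex of $R_i$ has degree $3$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $X_v$ meets both sides of $C_i$, then $v$ is adjacent to all other vertices of $S_i$.
Otherwise the sides of $C_i$ split $S_i$ into two nonempty sets that are complete to each other.
This proves~\ref{c:join}.

Part~\ref{c:interval} follows from Observation~\ref{obs:columns}, since branch sets are connected.
For the same reason, if $X_v$ has a vertex with position in the closed interval between $p_i$ and $p_{i+1}$, then $v\in S_i\cup R_i\cup S_{i+1}$.
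The two ends of any edge of $G$ lie in one such interval, which gives~\ref{c:edge}.
The union of the branch sets of $R_i$ is consistent, so~\ref{c:tripod} follows from Lemma~\ref{lem:no}\ref{no:b}.

For~\ref{c:degree}, it is convenient to give every switch two ports, each consisting of one of its ends.
Let $v\in R_i$ and $X=X_v$.
By Lemma~\ref{lem:no}, $G[X]$ is a tree with at most one terminal.
Hence the vertices of $X$ have at most $2|X|$ ports in total, or at most $2|X|+1$ if $X$ contains a terminal.

The set $W$ is not mixed in any column that meets $X$.
This has two consequences.
First, every neighbor in $W$ of a vertex $x\in X$ lies in a port of $x$.
Second, a port that contains a vertex of $X$ contains no other vertex of $W$.
So the edges of $G[X]$ account for $2(|X|-1)$ of the ports counted above, and the neighbors of $X$ in $W\setminus X$ all lie in the remaining ports.
There are at most two of these, or at most three if $X$ contains a terminal.

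A remaining port is a clique of neighbors of a vertex of $X$.
It meets at most one branch set, since otherwise $v$ would lie in a triangle of $F$.
Therefore $v$ has degree at most $3$, and at most $2$ unless $X$ contains a terminal.
Finally, by Lemma~\ref{lem:no}\ref{no:a}, $W$ contains at most one terminal between $p_i$ and $p_{i+1}$.
\end{proof}

\begin{proposition}\label{prop:no}
No induced minor of $G$ is an obstruction.
\end{proposition}

\begin{proof}
Let $F$ be an induced minor of $G$.
Lemma~\ref{lem:AT} rules out~\ref{O1}.
If $F$ satisfies one of the other three conditions, then so does one of its components.
We may therefore assume that $F$ is connected and use Lemma~\ref{lem:chain}.

\smallskip
\emph{Condition~\ref{O2}.}
Suppose that $F$ has minimum degree at least $3$ and girth at least $5$.
Then each of $S_1,\dots,S_r$ induces a star, and a vertex outside such a star has at most one neighbor in it.
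By~\ref{c:degree}, $|R_i|\le1$.
By~\ref{c:interval} and~\ref{c:edge}, a vertex of $R_i$ would then have all its neighbors in $S_i\cup S_{i+1}$, and so would have degree at most $2$.
Thus every $R_i$ is empty, and $r\ge1$.

Let $i\ge1$ be the least index for which $Z=S_i\setminus S_{i+1}$ is nonempty.
It exists because $S_{r+1}=\emptyset$.
Since $S_1\subseteq\dots\subseteq S_i$, parts~\ref{c:interval} and~\ref{c:edge} show that every vertex of $Z$ has all its neighbors in $S_i\cup S_{i+1}$.
At most one of these neighbors is in $S_{i+1}$.
So $F[Z]$ has minimum degree at least $2$, which is impossible for a subgraph of a star.

\smallskip
\emph{Condition~\ref{O3}.}
Suppose that $F$ satisfies~\ref{O3}.
Call an index $i$ \emph{rightward} if the branch sets of all major vertices outside $S_i$ lie to the right of $p_i$, and define \emph{leftward} symmetrically.
The index $0$ is rightward and $r+1$ is leftward.
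For $1\le i\le r$, the major vertices outside the join $S_i$ lie in one component of $F\setminus S_i$.
The union of the branch sets of this component is connected and avoids $C_i$, so $i$ is rightward or leftward.

Hence some $i\in\{0,\dots,r\}$ is rightward while $i+1$ is leftward.
All major vertices outside $S_i\cup S_{i+1}$ then belong to $R_i$.
By~\ref{c:degree}, there is at most one of them, and its degree is $3$.
This contradicts~\ref{O3}, since $S_i\cup S_{i+1}$ is contained in the union of two joins.

\smallskip
\emph{Condition~\ref{O4}.}
By~\ref{c:tripod}, $F[R_i]$ has a path decomposition with bags of size at most $3$; we use one empty bag if $R_i=\emptyset$.
Add $S_i\cup S_{i+1}$ to each of these bags, and concatenate the resulting sequences for $i=0,\dots,r$.
By~\ref{c:interval} and~\ref{c:edge}, this is a path decomposition of $F$.
By~\ref{c:join}, it shows that $F$ does not satisfy~\ref{O4}.
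\end{proof}

\section{Complexity consequences}\label{sec:consequences}

\subsection{Hard patterns}\label{sec:hard}

The two preceding sections combine to give the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a graph that has an obstruction as an induced minor.
Then $H$-\IM{} is \NP-complete.
If, in addition, $H$ is subcubic, then it is also \NP-complete to decide whether $H$ is an induced topological minor of a given graph.
\end{theorem}

\begin{proof}
Both problems are in \NP.
We reduce from \textsc{3-Sat}.
If $H$ is subcubic, let $J=H$.
Otherwise, obtain $J$ by replacing every vertex $v$ of $H$ by a path on $\max\{1,d_H(v)\}$ vertices, and attaching the edges at $v$ to distinct vertices of this path.
In both cases $J$ is subcubic, and every subdivision of $J$ can be contracted to $H$.

Given $\varphi$, construct $G=G(J,\varphi)$.
If $\varphi$ is satisfiable, then $G$ has an induced subdivision of $J$ by Lemma~\ref{lem:yes}.
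So $H$ is an induced minor of $G$, and an induced topological minor if $J=H$.
If $\varphi$ is unsatisfiable, then by Proposition~\ref{prop:no} the obstruction contained in $H$ is not an induced minor of $G$.
Hence $H$ is not an induced minor of $G$, and in particular not an induced topological minor.
\end{proof}

The same proof applies to any nonempty family of such graphs $H$, finite or not, by building $J$ from one member.
Thus a class defined by forbidding such a family as induced minors is \textsf{coNP}-hard to recognize.
Condition~\ref{O4} gives the restriction announced in the title.

\begin{corollary}\label{cor:pathlike}
Assume that $\textup{\textsf{P}}\neq\NP$.
If $H$-\IM{} is solvable in polynomial time, then $H$ has a path decomposition in which every bag is the union of at most two joins and at most three further vertices.
In particular, if $H$ has maximum degree $\Delta\ge1$, then its pathwidth is at most $4\Delta+2$.
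\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $H$ does not satisfy~\ref{O4}.
A join has at most $2\Delta$ vertices.
\end{proof}

We now name some specific obstructions.
Let $T_{19}$ be the tree obtained from three copies of $K_{1,4}$ by joining one leaf of each to a common new vertex by a path of length $2$.
Define $T_{22}$ in the same way from three copies of the six-vertex tree with two vertices of degree $3$.
Let $O_{12}$ be obtained from a cycle $v_1\dots v_9$ by adding three vertices, with neighborhoods $\{v_1,v_2\}$, $\{v_4,v_5\}$, and $\{v_7,v_8\}$; this graph appears in~\cite{BC}.
The subscripts are the numbers of vertices.
The graphs $T_{22}$ and $O_{12}$ are subcubic and outerplanar.

\begin{corollary}\label{cor:examples}
The problem $H$-\IM{} is \NP-complete whenever $H$ has one of the following graphs as an induced minor:
\begin{enumerate}[label=\textup{(\arabic*)}]
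\item\label{e:small} $T_{19}$, $T_{22}$, or $O_{12}$;
\item\label{e:tree} a forest of pathwidth at least $5$;
\item\label{e:girth} a graph of minimum degree at least $3$ and girth at least $5$, such as the Petersen graph;
\item\label{e:grid} the $4\times4$ grid;
\item\label{e:clique} the $2$-subdivision of $K_4$ or the $1$-subdivision of $K_5$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that each of these graphs is an obstruction.

The graphs in~\ref{e:small} satisfy~\ref{O1}.
In each of the two trees, take the three copies from its definition, which have four leaves each.
In $O_{12}$, take the three triangles.

For~\ref{e:tree}, we use the following theorem of Ellis, Sudborough, and Turner~\cite{EST}: for $k\ge1$, a tree of pathwidth at least $k+1$ has a vertex whose deletion leaves three components of pathwidth at least $k$.
Apply it with $k=4$ to a component of the forest, and let $c$ be the resulting vertex.
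From each of the three components delete the neighbor of $c$.
What remains has a component of pathwidth at least $3$, which is not a tripod.
These three subtrees form an asteroidal triple, so~\ref{O1} holds.

Item~\ref{e:girth} is condition~\ref{O2}.

The $4\times4$ grid satisfies~\ref{O3}.
Its joins induce stars or unit squares.
Deleting a join leaves the grid connected, except that a star centered at an interior vertex may cut off one corner, and corners are not major.
There are twelve major vertices and a join has at most five vertices, so any two joins miss at least two major vertices.

The graphs in~\ref{e:clique} also satisfy~\ref{O3}.
Their joins induce stars.
A star with no major vertex lies within one subdivided edge.
Any other star leaves intact the subdivided edges between the major vertices outside it.
So no join separates two major vertices.
In the $2$-subdivision of $K_4$, a star contains at most one of the four major vertices.
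In the $1$-subdivision of $K_5$, a star contains at most two of the five vertices of degree $4$.
\end{proof}

Since paths and cycles are tractable patterns (see~\cite{DDHP}), two families are now fully classified.

\begin{corollary}
Let $H$ be a connected regular graph of girth at least $5$, or the $\ell$-subdivision of a complete graph for some $\ell\ge2$.
Then $H$-\IM{} is polynomial if $H$ has maximum degree at most $2$, and \NP-complete otherwise.
\end{corollary}

\subsection{Detecting a hole of length divisible by \texorpdfstring{$k$}{k}}

Even holes can be detected in polynomial time~\cite{CCKV}.
A small change to the host graph shows that the analogous problem is hard for every modulus $k\ge5$.

\begin{theorem}\label{thm:holes}
For every fixed $k\ge5$, it is \NP-complete to decide whether a graph has a hole whose length is divisible by $k$.
\end{theorem}

\begin{proof}
The problem is in \NP.
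Let $J$ consist of two vertices joined by two parallel edges, and let $G=G(J,\varphi)$.
Every node has at most two ports.
Obtain $G_k$ by replacing each node by a path on $k-1$ vertices, all in the position of that node, and attaching the switches of different ports to different ends of the path.
Observation~\ref{obs:columns} remains true in $G_k$.

Let $Z$ be a hole of $G_k$, and cut it at its switches.
Each piece is either a column edge or passes through the path that replaces a node.
In the second case it cannot enter and leave by the same port, since this would give a triangle.
So it traverses the whole path and has length $k$.
Therefore the length of $Z$ is congruent modulo $k$ to its number of column edges.

If $\varphi$ is satisfiable, the cycle given by Lemma~\ref{lem:yes} yields a hole of $G_k$ with no column edge.
Its length is divisible by $k$.

Suppose that $\varphi$ is unsatisfiable.
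Then every hole $Z$ has a column edge, since otherwise it would give a consistent cycle in $G$, contrary to Lemma~\ref{lem:no}\ref{no:b}.
A hole of length $4$ has length not divisible by $k$, so assume that $Z$ is longer.
Let $C$ be a column in which $Z$ is mixed.
Then $Z\cap C$ induces a complete bipartite graph, which must be a path with one or two edges.
Hence $Z\setminus C$ is connected and lies entirely to the left or entirely to the right of $C$.
It follows that $Z$ is mixed in at most two columns, as this would fail for the middle one of three.
So $Z$ has between one and four column edges, and its length is not divisible by $k$.
\end{proof}

\subsection{The remaining patterns}

Unless $\textsf{P}=\NP$, the smallest hard pattern has between $6$ and $10$ vertices, and the smallest hard tree has between $8$ and $19$.
The lower bounds are the classifications completed in~\cite{EMPT}, and the upper bounds come from Corollary~\ref{cor:examples}.
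Our proof of Theorem~\ref{thm:holes} does not cover $k=3$ or $k=4$.
Among the uniform subdivisions of complete graphs, exactly one case remains, since a complete graph is an induced minor if and only if it is a minor.

\begin{question}
Can the $1$-subdivision of $K_4$ be detected as an induced minor in polynomial time?
\end{question}

\end{document}
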